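# A short proof of the complex powers theorem for extended Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann, Lauter, Nistor and Vasy proved that the complex powers of a positive definite elliptic element $A$ of an extended Weyl algebra form a holomorphic family of classical operators, with remainders in the prescribed regularizing ideal. We give a short proof from the axioms, for systems and for all orders $m\ge0$. We solve $B'=\Lambda B$, $B(0)=I$, $B(1)=A$ on the level of symbols. We then identify $B(z)$ with $A^z$ by differentiating $A^{-z}B(z)$.

## 1. The theorem

### Setting

Let $V\to M$ be a Euclidean vector bundle over a compact manifold, possibly with corners, or the tangent bundle of a manifold of bounded geometry. In the second case all estimates are uniform over normal coordinate charts. Fix a symbol $r\ge1$ equal to $|\xi|$ for $|\xi|\ge2$.

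Let $S^s=S^s_{1,0}(V)$, with norms
$$\|f\|_{s,j}=\max_{|\beta|+|\gamma|\le j}\ \sup\ r^{|\gamma|-s}|\partial_x^\beta\partial_\xi^\gamma f|.$$
On $|\xi|\ge2$ we also use coordinates $(y,\tau)$, where $y$ lies in the sphere bundle and $\tau=1/|\xi|$. The space $S^0_{cl}$ consists of the symbols in $S^0$ whose $(y,\tau)$-derivatives are all bounded. These bounds and the norms of $S^0$ define its usual topology. For $\mu\in\mathbb C$, let $S^\mu_{cl}=r^\mu S^0_{cl}$.

Let $H$ be a Hilbert space. We assume the following.

**(H1)** $J$ is a Fréchet algebra, continuously embedded in $\mathcal L(H)$, on which the adjoint acts continuously. The space $D=\operatorname{span}JH$ is dense in $H$.

**(H2)** $q$ is a linear map from $\bigcup_sS^s$ to operators on $D$, with $q(1)=I$ and $q(f)$ symmetric for real $f$. It gives continuous maps $q:S^{-\infty}\to J$ and $S^s\times J\to J$, $(f,R)\mapsto q(f)R$.

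**(H3)** There are bilinear maps $P_0$ and $\rho$ with
$$q(f)q(g)=q\big(fg+P_0(f,g)\big)+\rho(f,g).$$
The maps $P_0:S^s\times S^t\to S^{s+t-1}$ and $\rho:S^s\times S^t\to J$ are continuous, and $P_0(S^\mu_{cl},S^\nu_{cl})\subset S_{cl}^{\mu+\nu-1}$.

**($\sigma$)** If $f\in S^0_{cl}$ and $q(f)\in J$, then $f\in S^{-\infty}$.

**($\psi$)** If $R\in J$ and $I+R$ is invertible on $H$, then $(I+R)^{-1}\in I+J$.

Every extended Weyl algebra satisfying the conditions $(\sigma)$ and $(\psi)$ of [1] has these properties, with $J=\mathcal W^{-\infty}$. They are read off from its axioms (i)–(v) and (vii). As in [1], put $\mathcal W^\mu=q(S^\mu_{cl})+J$.

Condition $(\sigma)$ extends to $f\in S^\mu_{cl}$. Indeed, $q(f)\in J$ gives $r^{-\mu}f+P_0(r^{-\mu},f)\in S^{-\infty}$, so $f\in S_{cl}^{\mu-1}$, and we can repeat. Hence the principal symbol $\sigma^{(\mu)}$ is well defined on $\mathcal W^\mu$.

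An operator $A\in M_N(\mathcal W^m)$ is *elliptic* if $AG-I\in M_N(\mathcal W^{-1})$ for some $G\in M_N(\mathcal W^{-m})$. It is *positive definite* if $(Au,u)\ge\varepsilon\|u\|^2$ on $D^N$ for some $\varepsilon>0$.

**Theorem** ([1, Theorem 7.9]). *Let $m\ge0$, and let $A\in M_N(\mathcal W^m)$ be elliptic and positive definite, with $\sigma^{(m)}(A)>0$. Then $A$ is essentially self-adjoint. Its powers, defined by the spectral theorem, have $D^N$ as a core, and on this core*
$$A^z=q\big(r^{mz}b(z)\big)+R(z),\qquad z\in\mathbb C,$$
*where $b:\mathbb C\to M_N(S^0_{cl})$ and $R:\mathbb C\to M_N(J)$ are entire. Moreover $\sigma^{(mz)}(A^z)=\sigma^{(m)}(A)^z$.*

In the language of [1], $A^z\in M_N(\mathcal W^{mz})$ is a special holomorphic family.

### Previous proofs

Seeley [2] proved the theorem on closed manifolds by expanding the resolvent in homogeneous symbols. Recent versions of his method [3, 4] work in concrete calculi with a full composition formula, which (H3) does not supply. Guillemin [5] found an axiomatic proof using group cohomology, and Bucicovschi [6] extended it to systems.

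The proof in [1] builds on [5, 6] and is the only one I know in the present generality. The added difficulty is that an operator can be smoothing on the Sobolev scale without belonging to $J$.

### What is new

The contribution is a simpler proof. It keeps asymptotic summation and the estimate for the pointwise resolvent of the symbol. It replaces the three main parts of the earlier argument as follows.

| Task | In [1] | Here |
|---|---|---|
| Put the resolvent in the algebra | $L^2$-boundedness, self-adjointness, Sobolev spaces, order reductions and spectral invariance (2.2, §3, 4.2, 5.3, 5.4) | The identity (4) |
| Construct a classical family | Vanishing of a second cohomology group, twisted for systems (7.1, quoting [5, 6]) | A two-point problem for a linear ODE, with no group law or cocycle identity to check |
| Identify it with $A^z$ | Inversion of holomorphic families, correction to an exact group, Stone's theorem and a resolvent comparison (6.6, 7.3, 7.9) | Differentiation of $A^{-z}B(z)$ |

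Two hypotheses of [1] become unnecessary: the boundedness axiom (vi), and submultiplicativity of the seminorms of $J$. Lemma 3 also proves that classical composition depends holomorphically on a varying order. This is used without a separate argument in [1, Proposition 6.3].

Several ingredients are borrowed. Integrating a resolvent parametrix is Seeley's idea, and (2) is a version of [1, Lemma 7.4]. Exponentials of logarithmic symbols occur in the work of Khesin–Zakharevich [7], who solve triangular systems of ODEs, and of Kontsevich–Vishik [8]. The averaging map $\Gamma$ below occurs in [6].

Besides the spectral theorem, we quote two classical results.

* **Hartogs' lemma** [9, Theorem 1.6.13]. Let $u_n$ be subharmonic on $\mathbb C$ and locally uniformly bounded above, with $\limsup u_n\le0$ pointwise. Then for each compact $K$ and each $\eta>0$, we have $u_n\le\eta$ on $K$ for large $n$.
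* **Banach's theorem** [10]. Inversion is continuous in a unital Fréchet algebra whose group of units is open. (For submultiplicative seminorms, as in [1], this is elementary.)

## 2. Conventions

From now on symbols and operators are $N\times N$ matrices, and we keep the notation $S^s,J,H,D$. Properties (H1)–(H3) and $(\sigma)$ carry over entrywise, with $P_0(f,g)_{ik}=\sum_jP_0(f_{ij},g_{jk})$.

**Orders.** Give $\Psi^s=q(S^s)+J$ the quotient topology from $S^s\oplus J$. The kernel of the quotient map is closed, since $f\mapsto q(f)u$ is continuous for $u\in D$. So $\Psi^s$ is a Fréchet space. By (H1)–(H3) and the identity $Rq(f)=(q(f^*)R^*)^*$, the products
$$\Psi^s\times\Psi^t\to\Psi^{s+t},\qquad \Psi^s\times J\to J,\qquad J\times\Psi^s\to J$$
are continuous.

Let $\mu(z)$ be an affine function. A family of symbols or operators *has order $\mu(z)$* if, whenever $s>\operatorname{Re}\mu(z_0)$, it is holomorphic near $z_0$ with values in $S^s$ or $\Psi^s$. It need not be classical. For example, $r^z$ has order $z$. Orders add under products. If $f(z)$ and $g(z)$ have orders $\mu(z)$ and $\nu(z)$, then (H3) shows that
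$$q(f)q(g)-q(fg)\quad\text{has order }\mu(z)+\nu(z)-1.\tag{1}$$

**Asymptotic sums.** Let $\chi_n=\chi(r/n)$, where $\chi\in C_c^\infty(\mathbb R)$ is nonnegative and equals $1$ on $[0,1]$. Then $\chi_n\in S^{-\infty}$ and $\chi_n\to1$ in $S^1$.

Given bounded families $f_j(\lambda)\in S^{-j}$, $j\ge1$, take any $n_j$ so large that
$$\|(1-\chi_{n_j})f_j(\lambda)\|_{1-j,j}\le2^{-j}\quad\text{for all }\lambda.$$
Put $f=\sum_j(1-\chi_{n_j})f_j$. Then $f-\sum_{j<k}f_j$ is bounded in $S^{-k}$ for each $k$. By uniform convergence, it is continuous or holomorphic there if the $f_j$ are. For entire families we impose the inequality only for $|\lambda|\le j$, and obtain entire remainders. Note that $f(\lambda)=0$ whenever all $f_j(\lambda)=0$.

**The symbol of $A$.** Write $A=q(a)+T$ with $a\in S^m_{cl}$ and $T\in J$. Since $A$ is symmetric, we may replace $a$ by $(a+a^*)/2$. By ellipticity, the positive matrix $\sigma^{(m)}(A)$ has a bounded inverse on the sphere bundle. After adding a suitable $C\chi_n$ to $a$ and adjusting $T$, we therefore have
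$$a=r^m\alpha,\qquad \alpha=\alpha^*\in S^0_{cl},\qquad \delta\le\alpha\le\delta^{-1}$$
for some $\delta>0$. Cauchy's formula on a contour around $[\delta,\delta^{-1}]$ shows that $\log\alpha\in S^0_{cl}$ and that $\alpha^z$ is entire in $S^0_{cl}$. Thus $a^z$ has order $mz$.

## 3. The powers to leading order

**Lemma 1.** *If $U\in I+J$ is positive definite, then $U^{-1}\in I+J$, and $U^{-1}-I$ depends continuously on $U-I$ in $J$.*

*Proof.* For $N=1$, condition $(\psi)$ gives the first claim and shows that the unitization of $J$ has an open group of units. Banach's theorem gives the second claim. For $N>1$, the upper left entry of $U$ and its Schur complement are positive definite. Apply induction and the block inversion formula. ∎

**Proposition 2.** *The operator $A$ is essentially self-adjoint. Each $A^z$ preserves $D$ and has $D$ as a core. The family $A^z-q(a^z)$ has order $mz-1$ on $\mathbb C$.*

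*Proof.* Below, $O(\cdot)$ refers to all $t\ge0$ and includes continuity in $t$.

*A parametrix.* Let $g_t=(a+t)^{-1}$. Then
$$|g_t|\le C(r^m+t)^{-1}\le Cr^{-m\theta}(1+t)^{\theta-1}\qquad(0\le\theta\le1).$$
Repeated use of $\partial g_t=-g_t(\partial a)g_t$ gives
$$g_t=O\big((1+t)^{\theta-1}\big)\quad\text{in }S^{-m\theta}.\tag{2}$$

Put $K_tf=P_0(a,g_tf)$. By (2) with $\theta=1$ and $\theta=0$, the maps $K_t:S^s\to S^{s-1}$ and $(1+t)K_t:S^s\to S^{s+m-1}$ are bounded uniformly in $t$. So $c_j=(-K_t)^j1$ satisfies, for $j\ge1$,
$$c_j=O(1)\ \text{ in }S^{-j},\qquad c_j=O\big((1+t)^{-1}\big)\ \text{ in }S^{m-j}.$$
Let $c=1+\sum_{j\ge1}(1-\chi_{n_j})c_j$, with cutoffs that serve for both $c_j$ and $(1+t)r^{-m}c_j$. For each $k\ge1$, the remainder $c-\sum_{j=0}^{k-1}c_j$ then obeys the same two bounds as $c_k$. Since $(1+K_t)\sum_{j=0}^{k-1}c_j=1-c_k$, we get
$$(1+K_t)c-1=O\big((1+t)^{-1}\big)\quad\text{in }S^{-\infty}.$$

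Set $Q=q(g_tc)$. By (H3),
$$(A+t)Q=I+R,\qquad R=q\big((1+K_t)c-1\big)+\rho(a,g_tc)+TQ.$$
Hence
$$Q=O\big((1+t)^{-1}\big)\ \text{ in }\Psi^0,\qquad R=O\big((1+t)^{-1}\big)\ \text{ in }J.\tag{3}$$

*The exact inverse.* Put $Y=Q+\big(Q+Q(A+t)-I\big)R^*$. Multiplying out gives
$$(A+t)Y=(I+R)(I+R)^*+R(A+t)R^*=:U.\tag{4}$$
The operator $U\in I+J$ is positive definite, because
$$(Uu,u)\ge\|u+R^*u\|^2+\varepsilon\|R^*u\|^2\ge\tfrac{\varepsilon}{1+\varepsilon}\|u\|^2.$$
By Lemma 1, $YU^{-1}$ is a right inverse of $A+t$ on $D$. In particular $AD=D$. The closure of $A$ is therefore symmetric and surjective, hence self-adjoint, and $(A+t)^{-1}=YU^{-1}$ on $D$.

By (3), $U-I$ is continuous in $J$ and tends to $0$ as $t\to\infty$. Lemma 1 and compactness of $[0,\infty]$ give $U^{-1}-I=O(1)$ in $J$. Using (3) again, and $Q(A+t)=O(1)$ in $\Psi^m$, we obtain
$$(A+t)^{-1}-Q=(Y-Q)U^{-1}+Q(U^{-1}-I)=O\big((1+t)^{-1}\big)\quad\text{in }J.$$
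Since $c-1=O(1)$ in $S^{-1}$, this and (2) yield
$$(A+t)^{-1}-q(g_t)=O\big((1+t)^{\theta-1}\big)\quad\text{in }\Psi^{-m\theta-1}.\tag{5}$$

*Integration.* For $x>0$ and $-1<\operatorname{Re}z<0$,
$$x^z=-\frac{\sin\pi z}{\pi}\int_0^\infty\frac{t^z\,dt}{x+t}.$$
Applying this to the operator $A$ and to the matrix $a$, we find that on $D$
$$A^z-q(a^z)=-\frac{\sin\pi z}{\pi}\int_0^\infty t^z\big((A+t)^{-1}-q(g_t)\big)\,dt.$$
By (5), the right side is holomorphic in $\Psi^{-m\theta-1}$ for $-1<\operatorname{Re}z<-\theta$. As $\theta$ is arbitrary, it has order $mz-1$ on the strip $-1<\operatorname{Re}z<0$.

Near any point of $\mathbb C$, choose integers $k\ge0$ and $n\ge1$ such that $w=(z-k)/n$ lies in this strip. Then $A^z=A^k(A^w)^n$ preserves $D$. By (1), it differs from $q(a^z)$ by a family of order $mz-1$.

Finally, $A^zD=D$ is dense, and either $A^z$ or its inverse is bounded. So $D$ is a core. ∎

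## 4. A classical solution of $B'=\Lambda B$

For $k\ge0$, let $\mathcal O_k$ be the space of entire functions with values in $S^{-k}_{cl}$. Define
$$\Phi(\ell,b)(z)=r^{-mz}P_0\big(\ell,r^{mz}b(z)\big).$$

**Lemma 3.**

(a) *If $b:\mathbb C\to S^1$ is entire and each $b(z)$ lies in $S^0_{cl}$, then $b\in\mathcal O_0$.*

(b) *For $j,k\ge0$, we have $\Phi(S^{-j}_{cl},\mathcal O_k)\subset\mathcal O_{j+k+1}$ and $\Phi(\log r,\mathcal O_k)\subset\mathcal O_{k+1}$.*

*Proof.* (a) We argue entrywise. Let $\partial$ be any iterated derivative in $(y,\tau)$. For $v\in V$ with $|v|\ge2$, consider the subharmonic function
$$u_v(z)=\frac{\log^+|\partial b(z)(v)|}{\log|v|}.$$
The $S^1$ estimates bound $|\partial b(z)(v)|$ by a power of $|v|$, locally uniformly in $z$. So the $u_v$ are locally uniformly bounded above. Since $b(z)\in S^0_{cl}$, they tend to $0$ pointwise as $|v|\to\infty$.

Hartogs' lemma, applied to arbitrary sequences with $|v_n|\to\infty$, now gives $|\partial b(z)|\le C\tau^{-1/2}$ locally uniformly in $z$. Apply this to $\partial_\tau\partial$ and integrate from $\tau=1/2$. Since $\tau^{-1/2}$ is integrable, $\partial b(z)$ is bounded locally uniformly in $z$. Cauchy's estimates then show that the Taylor series of $b$ converges in $S^0_{cl}$.

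(b) The first inclusion follows from (H3) and (a), applied to $r^{j+k+1}\Phi$. The second follows in the same way once we know that $P_0(\log r,f)\in S^{\mu-1}_{cl}$ for each fixed $f\in S^\mu_{cl}$.

By (H3) and (a), the function $w\mapsto r^{1-\mu-w}P_0(r^w,f)$ belongs to $\mathcal O_0$. Its derivative at $0$,
$$r^{1-\mu}\big(P_0(\log r,f)-(\log r)P_0(1,f)\big),$$
therefore lies in $S^0_{cl}$. But $q(1)=I$ gives $q(P_0(1,f))\in J$, so $P_0(1,f)\in S^{-\infty}$ by $(\sigma)$. ∎

We will twice use the pointwise linear map
$$\Gamma e=\int_0^1\alpha^{-s}e\,\alpha^s\,ds,$$
which is the identity when $N=1$. At a point of $V$, choose an eigenbasis of $\alpha$, with eigenvalues $\alpha_i$. There $\Gamma$ multiplies $e_{ij}$ by $\int_0^1(\alpha_j/\alpha_i)^s\,ds\ge\delta^2$, so $\det\Gamma$ is bounded below. In the standard basis, $\Gamma$ is an $N^2\times N^2$ matrix of classical symbols of order $0$. By Cramer's rule, so is $\Gamma^{-1}$.

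**Proposition 4.** *There are $l\in S^0_{cl}$ and $b\in\alpha^z+\mathcal O_1$ such that the operators $\Lambda=q(m\log r+l)$ and $B(z)=q(r^{mz}b(z))$ satisfy*
$$B(0)=I,\qquad B(1)=q(a),\qquad B'-\Lambda B\ \text{ is entire with values in }J.$$

*Proof.* Put $F(l,b)=lb-b'+\Phi(m\log r+l,b)$. By (H3),
$$\Lambda B-B'=q\big(r^{mz}F(l,b)\big)+\rho(m\log r+l,\,r^{mz}b).$$
So it suffices to arrange $b(0)=1$, $b(1)=\alpha$, and $F(l,b)\in\mathcal O_k$ for every $k$.

Start with $l_1=\log\alpha$ and $b_1=\alpha^z$. The boundary conditions hold, and $F(l_1,b_1)\in\mathcal O_1$ by Lemma 3.

Suppose that $l_k\in l_1+S^{-1}_{cl}$ and $b_k\in b_1+\mathcal O_1$ satisfy the boundary conditions, and that $f=F(l_k,b_k)\in\mathcal O_k$. For $e\in S^{-k}_{cl}$ and $d\in\mathcal O_k$, Lemma 3 gives
$$F(l_k+e,b_k+d)\equiv f+e\alpha^z+(\log\alpha)d-d'\pmod{\mathcal O_{k+1}}.\tag{6}$$
Choose
$$e_k=-\Gamma^{-1}\int_0^1\alpha^{-s}f(s)\,ds,\qquad d_k(z)=\alpha^z\int_0^z\alpha^{-s}\big(f(s)+e_k\alpha^s\big)\,ds.$$
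Then the right side of (6) vanishes, and $d_k(0)=d_k(1)=0$. So $l_{k+1}=l_k+e_k$ and $b_{k+1}=b_k+d_k$ continue the induction.

Form the asymptotic sums $l\sim l_1+\sum e_k$ and $b\sim b_1+\sum d_k$ as in Section 2. This preserves the boundary values. Asymptotic sums of these classical symbols are classical, so $l-l_k\in S^{-k}_{cl}$, and $b-b_k\in\mathcal O_k$ by Lemma 3(a). Now (6) gives $F(l,b)\in\mathcal O_k$ for every $k$. ∎

## 5. Comparison with $A^z$

**Lemma 5.** $\bigcap_s\Psi^s=J$.

*Proof.* Let $X\in\bigcap_s\Psi^s$. The operators $q(\chi_n)X$ lie in $J$ and converge to $X$ pointwise on $D$. It suffices to show that they form a Cauchy sequence in $J$.

Fix a continuous seminorm $p$ on $J$. By (H2), there are $C,s,j$ with $p(q(f))\le C\|f\|_{s,j}$ for all $f\in S^{-\infty}$. Write $X=q(e)+R$ with $e\in S^{s-1}$ and $R\in J$. With $h=\chi_n-\chi_{n'}$, we have
$$q(h)X=q\big(he+P_0(h,e)\big)+\rho(h,e)+q(h)R.$$
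As $n,n'\to\infty$, $h\to0$ in $S^1$. So the last two terms tend to $0$ in $J$, and the symbol $he+P_0(h,e)\in S^{-\infty}$ tends to $0$ in $S^s$. Hence $p(q(h)X)\to0$. ∎

**Proof of the Theorem.** Self-adjointness and the statement about cores are in Proposition 2. That proposition also shows that $L=\frac{d}{dz}A^z\big|_{z=0}$ exists in $\Psi^1$. The group law gives $\frac d{dz}A^{-z}=-A^{-z}L$.

Take $\Lambda$ and $B$ from Proposition 4, and put $E=\Lambda-L\in\Psi^1$. Then
$$\frac{d}{dz}\big(A^{-z}B(z)\big)=A^{-z}EB(z)+A^{-z}\big(B'(z)-\Lambda B(z)\big).\tag{7}$$
The last term is entire with values in $J$. Also $A^{-1}B(1)-B(0)=-A^{-1}T\in J$. Integrating (7) therefore gives
$$\int_0^1A^{-s}EB(s)\,ds\in J.\tag{8}$$

We claim that $E\in J$. Suppose that $E\in\Psi^\kappa$, say $E\in q(e)+J$ with $e\in S^\kappa$. Both $A^z$ and $B(z)$ differ from $q(a^z)$ by families of order $mz-1$. By (1),
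$$A^{-z}EB(z)-q(\alpha^{-z}e\,\alpha^z)$$
has order $\kappa-1$, so it is entire in $\Psi^{\kappa-1/2}$. Thus (8) implies $q(\Gamma e)\in\Psi^{\kappa-1/2}$.

Each entry of $e=\Gamma^{-1}(\Gamma e)$ is a sum of products $\gamma f$, where $\gamma$ is a scalar symbol of order $0$ and $f$ is an entry of $\Gamma e$. By (H3), $q(\gamma f)\equiv q(\gamma)q(f)$ modulo $\Psi^{\kappa-1}$. Hence $E\in\Psi^{\kappa-1/2}$. By induction $E$ lies in every $\Psi^s$, and Lemma 5 proves the claim.

The whole right side of (7) is now entire with values in $J$. So is its primitive $A^{-z}B(z)-I$. Multiplying by $A^z$, we conclude that
$$A^z-q\big(r^{mz}b(z)\big)$$
is entire with values in $J$. Finally, $b\in\alpha^z+\mathcal O_1$ gives $\sigma^{(mz)}(A^z)=\sigma^{(m)}(A)^z$. ∎
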